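# Merging dyadic complexes with optimal rotundity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feuvrier proved that two cubic complexes of $\mathbb R^n$ with different orientations can be joined by convex polyhedra that are not too flat, provided they are far enough apart. His constants depend on $n$. We determine the best possible rotundity up to absolute constants: for a gap $\rho>0$ it is $\min(n^{-1/2},\rho/n)$. The construction applies to any number of complexes, with arbitrary steps, and it gives Feuvrier's theorem with shape constants independent of the dimension. The matching obstruction uses only two unit grids and rests on Kashin's theorem.

## 1. Introduction

The outcome of this paper (Theorems 1 and 2) fits in a few lines:

> Take pieces of cubic grids in $\mathbb R^n$, with arbitrary orientations and steps, any two of them separated by at least $\rho$ times the larger of their steps. Without cutting or moving any cube, they can be completed to a face-to-face tiling in which all faces of all dimensions have rotundity at least $c\min(n^{-1/2},\rho/n)$. Up to the absolute constant $c$, this is best possible for every $n\ge2$ and every $\rho>0$.

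The rotundity of a polyhedron is the ratio of its inradius to its circumradius. That of an $n$-cube is $n^{-1/2}$. So a gap of one cube diagonal is enough to join the grids by polyhedra that are, up to an absolute factor, as round as the cubes themselves.

Our starting point is Feuvrier's fusion theorem [Feu08, Théorème 1]. It provides three constants $\rho,c_1,c_2$, depending on $n$, for which the space between two unit dyadic complexes at distance more than $\rho$ can be filled. The largest circumradius is multiplied by at most $c_1$, and the smallest inradius by at least $c_2$. In that setting we obtain the following.

* Every gap $\rho>0$ is admissible, and $c_1$ is an absolute constant.
* One can take $c_2=c\min(1,\rho n^{-3/2})$. In particular, $c_1$ and $c_2$ are both absolute when $\rho\ge n^{3/2}$.
* The rotundity is multiplied by at least $c\min(1,\rho n^{-1/2})$.
* A gap of order $\sqrt n$ is necessary if either the rotundity or the smallest inradius is to be kept within an absolute factor. Thus $\rho,c_1,c_2$ cannot all be absolute.

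Two points remain open. The least gap that allows an absolute $c_2$ is located only between the orders $n^{1/2}$ and $n^{3/2}$. Also, when $\rho<2^{-n}$ our sharp example prescribes a cube of dimension less than $n$, which Theorem 1 allows but [Feu08] does not. For full-dimensional cubes in that range, we only show that the linear dependence on $\rho$ is optimal.

The fusion theorem was designed for Plateau-type problems. Grids are aligned with the tangent planes of a set and then merged, and the rotundity controls the cost of Federer–Fleming projections; see [Feu09, Fan13]. Related constructions merge fat triangulations by putting them in general position [CMS84, Sau04], with constants depending on the dimension. Delaunay perturbation [BDG14] gives explicit thickness bounds, which decay at least exponentially in $n$. We know of no earlier bound for the fusion problem that is even polynomial in $n$.

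We use no general position. We work in the maximum norm, for which a cube is a ball, and take fibre products of small complexes over an auxiliary time axis. The graph of a distance function turns out to be a subcomplex of such a product. Its projection is a transition layer around an arbitrary union of cubes, with no loss depending on $n$. The idea of factoring the isometry and stacking one layer per factor is Feuvrier's. Our factors come from the parallel Givens elimination of Sameh and Kuck [SK78] and from Paeth's decomposition of a rotation into three shears [Pae86]. To change the step, we bend a face by a small piecewise affine concave function, as in the usual lifting of regular subdivisions [Zie95].

Section 2 contains the definitions and the gluing and graph lemmas. Section 3 states the results and carries out the construction. Section 4 proves optimality. The only non-elementary result used is Kashin's theorem, in Section 4.

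## 2. Euclidean polyhedra and complexes

Throughout, $n\ge2$, and $c,C$ denote positive absolute constants that may change from line to line. We write $|\cdot|$ and $d$ for the Euclidean norm and distance, and $\|\cdot\|_\infty$ and $d_\infty$ for the maximum norm and its distance. The distance to the empty set is $+\infty$.

A *cell* is a nonempty compact convex polyhedron $\sigma$ of any dimension, and $\mathring\sigma$ is its relative interior. Faces are nonempty, may have any dimension, and include the cell itself.

### 2.1. Complexes and shape constants

**Definition 1 (Complexes).** A *complex* $S$ is a locally finite family of cells, closed under taking faces, whose relative interiors are pairwise disjoint. Its *support* $\mathcal U(S)$ is the union of its cells. A *tiling* is a complex with support $\mathbb R^n$.

For $x\in\mathcal U(S)$, let $S(x)$ be the cell whose relative interior contains $x$. We say that $S=T$ *on* $E$ if $S(x)=T(x)$ for all $x\in E$.

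Conversely, suppose each point $x$ of a set $E$ is assigned a cell $Z(x)\subset E$ having $x$ in its relative interior, and that these cells form a locally finite family. They form a complex with support $E$ as soon as

$$
\text{for all }x\in E\text{ and }y\in Z(x),\ Z(y)\text{ is the smallest face of }Z(x)\text{ containing }y. \tag{1}
$$

Indeed, (1) shows that every face of $Z(x)$ equals $Z(y)$ for each point $y$ of its relative interior.

A *relative ball* of $\sigma$ is the intersection of its affine hull with a ball centred in $\sigma$.

**Definition 2 (Rotundity, after [Feu08]).** For a cell $\sigma$ of positive dimension, $\underline R(\sigma)$ is the largest radius of a Euclidean relative ball contained in $\sigma$, and $\overline R(\sigma)$ is the smallest radius of a Euclidean ball containing $\sigma$. The *rotundity* is $R(\sigma)=\underline R(\sigma)/\overline R(\sigma)$. For a complex $S$ put

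$$
\underline{\mathcal R}(S)=\inf\underline R(\sigma),\qquad \overline{\mathcal R}(S)=\sup\overline R(\sigma),\qquad \mathcal R(S)=\inf R(\sigma),
$$

where $\sigma$ runs over the cells of positive dimension.

Given a norm, a cell is *$(a,b)$-regular* if it contains a relative ball of radius $a$ and has diameter at most $b$. A complex is $(a,b)$-regular if all its cells are. We use two immediate facts.

* A cell of $\mathbb R^n$ that is $(a,b)$-regular for the maximum norm is $(a,b\sqrt n)$-regular for the Euclidean norm.
* The image of an $(a,b)$-regular cell under a map that is affine and $M$-bi-Lipschitz on it is $(a/M,Mb)$-regular.

**Definition 3 (Dyadic complexes).** Let $G$ be the tiling formed by the faces of the cubes $z+[0,1]^n$, $z\in\mathbb Z^n$. A *grid of step $r$* is an isometric image of $rG$. A *dyadic complex of step $r$* is a nonempty subcomplex of such a grid. It is *unit* if $r=1$, and *full* if each of its cells is a face of one of its $n$-cubes.

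### 2.2. Gluing and transitions

**Lemma 1 (Gluing).** *Let $D\subset\mathbb R^n$ be closed, let $Z_1$ be a complex whose support contains $D$, and let $Z_2$ be a tiling with $Z_1=Z_2$ on $\partial D$. Then there is a tiling $Z\subset Z_1\cup Z_2$ equal to $Z_1$ on $D$ and to $Z_2$ outside the interior of $D$.*

*Proof.* Define $Z(x)$ as prescribed. Let $x\in D$ and $\sigma=Z_1(x)$. If $\mathring\sigma$ misses $\partial D$, then $\sigma\subset D$. Otherwise $\sigma$ belongs to both complexes, which therefore agree on $\sigma$. In both cases $Z(y)=Z_1(y)$ for all $y\in\sigma$. The case $x\notin D$ is symmetric, so (1) holds. ∎

The lemma may be applied infinitely many times, provided the result stabilizes on each bounded set.

**Definition 4 (Transitions).** Fix a norm, constants $a,b$, and a width $w>0$. For tilings $X$ and $Y$, we write $X\leftrightarrow_wY$ if, for every $A\subset\mathbb R^n$, there is an $(a,b)$-regular tiling equal to $X$ on $A$ and to $Y$ at all points at distance at least $w$ from $A$.

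**Lemma 2 (Composition).** *For fixed $a,b$, the relation $\leftrightarrow_w$ is symmetric. If $X\leftrightarrow_wY$ and $Y\leftrightarrow_{w'}Y'$, then $X\leftrightarrow_{w+w'}Y'$.*

*Proof.* For symmetry, apply the definition to the set of points at distance at least $w$ from $A$. For composition, let $D$ be the closed $w$-neighbourhood of $A$. Apply the first transition to $A$ and the second to $D$. Both tilings equal $Y$ on $\partial D$, and Lemma 1 glues them. ∎

An $M$-bi-Lipschitz homeomorphism of $\mathbb R^n$ that is affine on the cells of the tilings used carries a transition of width $w$ to one of width $Mw$.

### 2.3. Fibre products and graphs

In this subsection we use the maximum norm. Split the coordinates of $x\in\mathbb R^n$ into blocks $x^j\in\mathbb R^{k_j}$, and put $\pi_j(t,x)=(t,x^j)$. We call $t$ the *height*. Given complexes $Z^j$ with supports $[0,T]\times\mathbb R^{k_j}$, their *fibre product* is defined by

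$$
Z(z)=\bigcap_j\pi_j^{-1}\bigl(Z^j(\pi_jz)\bigr),\qquad z\in[0,T]\times\mathbb R^n.
$$

The smallest face of an intersection of polyhedra at a given point is the intersection of their smallest faces at that point. Hence (1) holds, and $Z$ is a complex.

The next observation, immediate from the definition of the norm, is the source of our dimension-free bounds.

**(P)** If the factors $Z^j(\pi_jz)$ contain relative balls of radius $a$ whose centres have a common height, then $Z(z)$ contains the relative ball of radius $a$ about the point determined by these centres. The diameter of $Z(z)$ is at most the largest diameter of a factor.

For a complex with support $[0,T]\times\mathbb R^n$, the cells at heights $0$ and $T$ form two tilings of $\mathbb R^n$, its *bottom* and its *top*.

**Lemma 3 (Graph).** *Let $Z$ be a complex with support $[0,T]\times\mathbb R^n$, and let $s_k^\pm\in[1,2]$ for $k\in\mathbb Z$. Suppose that each function*

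$$
x_j-k-s_k^+t,\qquad x_j-k+s_k^-t\qquad(1\le j\le n,\ k\in\mathbb Z)
$$

*has constant sign (positive, zero or negative) on the relative interior of each cell. Let $S$ be a nonempty subcomplex of $G$. Then there is a $1$-Lipschitz function $\tau:\mathbb R^n\to[0,T]$ with these properties.*

1. *$\tau=0$ on $\mathcal U(S)$, and $\tau=T$ where $d_\infty(\cdot,\mathcal U(S))\ge2T$. If all $s_k^\pm$ equal $1$, then $\tau=\min(T,d_\infty(\cdot,\mathcal U(S)))$.*
2. *The graph of $\tau$ is the support of a subcomplex of $Z$, which projects isometrically onto a tiling $Z_\tau$ of $\mathbb R^n$.*
3. *$Z_\tau$ equals the bottom of $Z$ on $\{\tau=0\}$ and the top of $Z$ on $\{\tau=T\}$.*

*Proof.* For a cell $Q=\prod_j[a_j,b_j]$ of $S$ put

$$
\tau_Q(x)=\max_j\max\Bigl(0,\ \frac{x_j-b_j}{s^+_{b_j}},\ \frac{a_j-x_j}{s^-_{a_j}}\Bigr),\qquad \tau=\min\Bigl(T,\ \min_{Q\in S}\tau_Q\Bigr).
$$

Each $\tau_Q$ is $1$-Lipschitz and lies between $\frac12d_\infty(\cdot,Q)$ and $d_\infty(\cdot,Q)$. So the minimum is attained, $\tau$ is $1$-Lipschitz, and the first assertion holds.

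The sign of $t-\tau_Q(x)$ is determined by the signs of $t$ and of the functions in the statement. The sign of $t-\tau(x)$ is determined by these signs and that of $t-T$. It is therefore constant on the relative interior of each cell. The graph is thus a closed union of relative interiors of cells, hence the support of a subcomplex.

Since $\tau$ is $1$-Lipschitz, the projection $(t,x)\mapsto x$ preserves distances on the graph. This gives the second assertion. The third holds because $Z_\tau(x)$ is the projection of $Z(\tau(x),x)$. ∎

## 3. Joining dyadic complexes

**Theorem 1 (Fusion).** *Let $\rho>0$. Let $(S_i)$ be dyadic complexes of $\mathbb R^n$, of steps $r_i$, whose supports form a locally finite family and satisfy*

$$
d\bigl(\mathcal U(S_i),\mathcal U(S_j)\bigr)\ge\rho\max(r_i,r_j)\qquad(i\ne j).
$$

*Then there is a tiling $S'$ containing every $S_i$ such that*

$$
\mathcal R(S')\ge c\min\Bigl(\frac1{\sqrt n},\frac\rho n\Bigr).
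$$

*If $0<r_-\le r_i\le r_+$ for all $i$, one can require at the same time*

$$
\overline{\mathcal R}(S')\le C\sqrt n\,r_+,\qquad \underline{\mathcal R}(S')\ge c\min\bigl(1,\rho n^{-3/2}\bigr)r_-.
$$

*The constants $c$ and $C$ are absolute.*

The setting of [Feu08] consists of a compact set $K$, an open set $O\subset K$, and two finite complexes with

$$
\mathcal U(S_1)=K\setminus O,\qquad \mathcal U(S_2)\subset O,\qquad d\bigl(\mathcal U(S_1),\mathcal U(S_2)\bigr)>\rho. \tag{2}
$$

There each $S_i$ is *unit dyadic on the surface*: it consists of $n$-cells and their faces, and has the same boundary $(n-1)$-faces as some finite full unit dyadic complex.

**Corollary (Dimension-free constants).** *Let $\rho>0$, and let $S_1,S_2$ be unit dyadic on the surface and satisfy (2). Then $S=S_1\cup S_2$ extends to a complex $S'$ with support $K$ such that*

$$
\overline{\mathcal R}(S')\le C\,\overline{\mathcal R}(S),\qquad
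\underline{\mathcal R}(S')\ge c\min\bigl(1,\rho n^{-3/2}\bigr)\underline{\mathcal R}(S),\qquad
\mathcal R(S')\ge c\min\bigl(1,\rho n^{-1/2}\bigr)\mathcal R(S).
$$

**Theorem 2 (Optimality).** *For every $n\ge2$ and $\rho>0$ there are a cube $K$, an open set $O\subset K$, and finite unit dyadic complexes $S_1,S_2$ satisfying (2), such that every complex $S'\supset S_1\cup S_2$ whose support contains $K$ has*

$$
\mathcal R(S')\le C\min\Bigl(\frac1{\sqrt n},\frac\rho n\Bigr),\qquad \underline{\mathcal R}(S')\le\frac{C\rho}{\sqrt n}.
$$

*The complex $S_1$ is full. If $\rho\ge2^{-n}$, then $S_2$ can be taken full too.*

We first change the step of a grid inside a thin collar. We then shear a grid, and finally rotate it.

### 3.1. Subdivision

**Lemma 4 (Subdivision).** *Let $0<\varepsilon\le1/4$ and $0<h\le\varepsilon/10$, and let $S$ be a nonempty subcomplex of $G$. There is a tiling that contains $S$ and equals $hG$ where $d_\infty(\cdot,\mathcal U(S))\ge2\varepsilon$. For the maximum norm, each of its cells is either $(\varepsilon/6,1)$-regular or $(h/12,4h)$-regular.*

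The number $1/h$ need not be an integer, and the rotundity does not deteriorate as $h\to0$.

*Proof.* **Two planar complexes.** For each integer $k$, choose $k^-,k^+\in h\mathbb Z$ with $k-k^-$ and $k^+-k$ in $[\varepsilon,\varepsilon+h]$. Put $s_k^\pm=|k^\pm-k|/\varepsilon\in[1,1.1]$. The segments from $(0,k)$ to $(\varepsilon,k^\pm)$ cut the strip $[0,\varepsilon]\times\mathbb R$ into triangles and trapezoids, whose upper sides have length at least $\varepsilon$. Call this complex $X^1$.

Consider a $2$-cell $\{\ell_-(t)\le x\le\ell_+(t)\}$ of $X^1$, with upper side of length $Nh$. Divide its upper side and its lower side (possibly a point) into $N$ equal parts, and join corresponding points. Doing this in every $2$-cell gives a subdivision $Y^1$ of $X^1$. We call the edges joining heights $0$ and $\varepsilon$ *walls*. They all satisfy $|dx/dt|\le1.1$.

On the same $2$-cell define

$$
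\varphi(t,x)=\delta\sum_{i=1}^{N-1}\min\bigl\{(N-i)(x-\ell_-(t)),\ i(\ell_+(t)-x)\bigr\}. \tag{3}
$$

The $i$-th summand is concave, vanishes on both lateral sides, and bends exactly along the $i$-th new wall. Thus $\varphi$ is continuous on the strip, concave on the cells of $X^1$, and affine on those of $Y^1$. Since $N\le1/h$, we can choose $\delta>0$ so that $0\le\varphi\le h/(4n)$ everywhere.

**The bent complex.** Let $X$ and $Y$ be the fibre products of $n$ copies of $X^1$ and of $Y^1$. Put

$$
\Theta(t,x)=t-\sum_{j=1}^n\varphi(t,x_j),\qquad t_0=\varepsilon-h.
$$

Then $t-h/4\le\Theta\le t$. The function $\Theta$ is convex on the cells of $X$ and affine on those of $Y$. Define

$$
Z(z)=\begin{cases}
X(z)\cap\{\Theta\le t_0\}&\text{if }\Theta(z)<t_0,\\
Y(z)\cap\{\Theta=t_0\}&\text{if }\Theta(z)=t_0,\\
Y(z)\cap\{\Theta\ge t_0\}&\text{if }\Theta(z)>t_0.
\end{cases}
$$

Each $Z(z)$ is a cell with $z$ in its relative interior. Condition (1) is clear, except for $z'\in Z(z)$ with $\Theta(z)<t_0=\Theta(z')$.

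In that case, let $J\subset Z(z)$ be a segment with $z'$ in its relative interior. The convex function $\Theta$ attains its maximum on $J$ at $z'$, so it is constant on $J$. A sum of concave functions is affine only if each of them is. Hence, for each $j$, every summand of (3) is affine on $\pi_jJ$, so $\pi_jJ$ crosses no wall. It therefore lies in one cell of $Y^1$, and thus in $Y^1(\pi_jz')$. This gives $J\subset Z(z')$.

Conversely, $Z(z')$ is a convex subset of $Z(z)$ with $z'$ in its relative interior. So it is the smallest face of $Z(z)$ containing $z'$, and $Z$ is a complex. Its bottom is $G$ and its top is $hG$.

**Regularity.** The bottom and top cells satisfy the stated bounds. Let $z$ have height in $(0,\varepsilon)$. Each planar factor of $X(z)$ or $Y(z)$ is a wall or a $2$-cell. The midpoints of the horizontal slices of the factors define a segment in $X(z)$ or $Y(z)$, which we call its *axis*.

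Suppose that at some height in $[\lambda/6,\varepsilon-\lambda/6]$, all two-dimensional factors have slices of length at least $\lambda$. By the bound on the slopes and by (P), the product contains the relative ball of radius $\lambda/6$ about the axis point at that height.

If $\Theta(z)<t_0$, apply this to $X(z)$ at height $\varepsilon/2$ with $\lambda=\varepsilon$. On the resulting ball, $\Theta\le2\varepsilon/3<t_0$. The cells of $X^1$ have diameter at most $1$, so $Z(z)$ is $(\varepsilon/6,1)$-regular.

If $\Theta(z)\ge t_0$, then $Z(z)\subset Y(z)\cap\{t\ge\varepsilon-h\}$, which has diameter at most $4h$. At these heights, the length of a slice of a $2$-cell of $X^1$ differs from that of its upper side by at most $2.2h\le0.22\varepsilon$. So the slices of the $2$-cells of $Y^1$ have length at least $h/2$, and we may take $\lambda=h/2$.

* If $\Theta(z)=t_0$, centre the ball at an axis point where $\Theta=t_0$. Its height lies in $[t_0,t_0+h/4]$. Intersect the ball with $\{\Theta=t_0\}$.
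* If $\Theta(z)>t_0$, centre it at height $\varepsilon-h/2$. On this ball $\Theta\ge\varepsilon-5h/6>t_0$.

In both cases $Z(z)$ is $(h/12,4h)$-regular.

Finally, the relative interior of $Z(z)$ lies in that of $X(z)$, so the sign hypothesis of Lemma 3 holds. The tiling $Z_\tau$ has the required properties. ∎

The bending creates dihedral angles close to $\pi$. Definition 2, like the definition in [Feu08], allows them.

### 3.2. Fusion along a shear

In this subsection we use the maximum norm. Choose disjoint pairs $(u_j,v_j)$ among the coordinates of $\mathbb R^n$. The other coordinates are *unpaired*.

A *cut grid* is a product tiling with two kinds of factors. For each pair, the factor is the unit square grid with some of its squares cut along one diagonal. For each unpaired coordinate, it is the line cut at the integers.

Let $P$ be the triangulation of $[0,2]\times\mathbb R$ cut out by the lines

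$$
2t\in\mathbb Z,\qquad x\in\mathbb Z,\qquad x+t\in\mathbb Z,\qquad x-t\in\mathbb Z.
$$

**Lemma 5 (Diagonals).** *There is an absolute constant $a_0>0$ such that $G\leftrightarrow_3V$ for every cut grid $V$. The tilings used are $(a_0,1)$-regular, and each of their cells lies in a cell of $G$.*

*Proof.* In the fibre product of two copies of $P$, each unit square at height $2$ is the base of a pyramidal cell with apex at height $3/2$. A diagonal of the square splits this pyramid into two tetrahedra without changing its lateral faces. For each pair of coordinates, make the splittings prescribed by $V$. For each unpaired coordinate, take $P$. Let $Z$ be the fibre product of all these complexes. Its bottom is $G$ and its top is $V$.

Up to translation, the cells of the factors belong to a finite list that does not depend on $n$ or $V$. Each has diameter at most $1$. Each projects to the $t$-axis onto a point $l/2$ or an interval $[l/2,(l+1)/2]$, with $l\in\mathbb Z$. So each contains a relative ball of some absolute radius $a_0$, centred above the midpoint of that projection. All the factors of a cell $Z(t,x)$ have the same projection, namely the one whose relative interior contains $t$. By (P), $Z$ is $(a_0,1)$-regular.

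Given a nonempty set $A$, let $S$ consist of the cells $G(x)$, $x\in A$, and their faces. Its support lies within distance $1$ of $A$. Apply Lemma 3 with $T=2$ and all $s_k^\pm=1$. The tiling $Z_\tau$ equals $G$ on $A$, and equals $V$ at distance at least $3$ from $A$. Its cells do not cross the hyperplanes $x_j\in\mathbb Z$. For $A=\emptyset$, use $V$ itself. ∎

A *parallel shear* is a map that fixes the unpaired coordinates and acts on the pairs by

$$
L:(u_j,v_j)\mapsto(u_j+\alpha_jv_j+\beta_j,\ v_j),\qquad|\alpha_j|\le1,\quad\beta_j\in\mathbb R.
$$

It is $2$-bi-Lipschitz for both the maximum norm and the Euclidean norm.

**Lemma 6 (Shear).** *For every parallel shear $L$ we have $G\leftrightarrow_{17}LG$, through $(a_0/8,8)$-regular tilings.*

*Proof.* **The integer part.** Let $m_j$ be the function that equals $\lfloor\alpha_jk+\beta_j\rfloor$ at each integer $k$ and is affine between consecutive integers. Its slopes belong to $\{-1,0,1\}$. The map

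$$
\Psi:(u_j,v_j)\mapsto(u_j+m_j(v_j),\ v_j)
$$

is $2$-bi-Lipschitz and affine on the cells of $G$. Cutting $G$ along the sets $\{u_j\pm m_j(v_j)\in\mathbb Z\}$ gives two cut grids $V^\pm$, and $\Psi V^+=V^-$. Lemma 5 gives $G\leftrightarrow_3V^\pm$. Applying $\Psi$ to the transition for $V^+$ gives $\Psi G\leftrightarrow_6V^-$. By Lemma 2,

$$
G\leftrightarrow_9\Psi G, \tag{4}
$$

through $(a_0/2,2)$-regular tilings.

**The fractional part.** The function $\gamma_j(v)=\alpha_jv+\beta_j-m_j(v)$ takes values in $[0,1]$ and is affine between consecutive integers. The map $\Gamma=L^{-1}\Psi$ replaces $u_j$ by $u_j-\gamma_j(v_j)$.

Let $g_j(t,v)$ be affine on the cells of $P$ and equal to $t\gamma_j(v)/2$ at the vertices. Each triangle of $P$ has a side on which $t$ is constant. It also contains a segment on which $v$ is constant, joining that side to the opposite vertex. The function $t\gamma_j(v)/2$ is affine on both segments, so it agrees with $g_j$ on them. Consequently

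$$
0\le g_j\le1,\qquad g_j(0,\cdot)=0,\qquad g_j(2,\cdot)=\gamma_j,\qquad|\partial_tg_j|\le\tfrac12,\qquad|\partial_vg_j|\le1.
$$

Given a nonempty set $A$, take $S$, $\tau$ and $Z_\tau$ from the proof of Lemma 5, with $V=G$. Let $H$ be the map that replaces each $u_j$ by $u_j-g_j(\tau(x),v_j)$ and fixes the other coordinates. It is affine on each cell of $Z_\tau$, because $x\mapsto(\tau(x),v_j)$ maps that cell affinely into a cell of $P$.

The map $H$ is $\frac52$-Lipschitz. Since it fixes the coordinates other than the $u_j$,

$$
\|x-x'\|_\infty\le2\|H(x)-H(x')\|_\infty+\tfrac12\|x-x'\|_\infty.
$$

It is also onto: with those coordinates fixed, it differs from the identity by a $\frac12$-contraction. Thus $H$ is a $4$-bi-Lipschitz homeomorphism, and $H(Z_\tau)$ is an $(a_0/4,4)$-regular tiling.

This tiling equals $G$ on $A$, since $H$ is the identity on $\mathcal U(S)$. If $d_\infty(H(x),A)\ge4$, then $d_\infty(x,A)\ge3$. In that case $\tau=2$ and $H=\Gamma$ on the whole cell $Z_\tau(x)=G(x)$. Hence $G\leftrightarrow_4\Gamma G$.

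Applying $L$ gives $LG\leftrightarrow_8\Psi G$, through $(a_0/8,8)$-regular tilings. Combine this with (4). ∎

### 3.3. Fusion along any isometry

**Lemma 7 (Two unit grids).** *For the Euclidean norm, any two unit grids $G_1,G_2$ satisfy $G_1\leftrightarrow_wG_2$ with $w=408\,n^{3/2}$, through $(a_0/32,32\sqrt n)$-regular tilings.*

*Proof.* We may assume that $G_1=G$ and $G_2=b+UG$, with $U$ orthogonal. Call *block rotation* a product of rotations in disjoint coordinate planes, with angles in $[-\pi/2,\pi/2]$.

We triangularize $U$ in $2n-3$ stages, as in [SK78]. For $j<i$, annihilate the entry $(i,j)$ at stage $n-i+2j-1$, by rotating rows $i-1$ and $i$ through an angle in $[-\pi/2,\pi/2]$. The pairs of rows used in one stage are disjoint. When $(i,j)$ is treated, the entries already treated in these two rows are exactly those in the columns before $j$, in both rows. So no zero is destroyed.

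The resulting matrix is orthogonal and triangular, hence diagonal with entries $\pm1$, and it preserves $G$. Thus $G_2$ is the image of $G$ under $2n-3$ block rotations and a translation.

Each block rotation is a product of three parallel shears, by the identity [Pae86]

$$
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
=\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\theta&1\end{pmatrix}
\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}.
$$

A translation is also a product of three parallel shears, since one shear can translate any $\lfloor n/2\rfloor$ coordinates. So $G_2=L_1\cdots L_NG$ with $N\le6n$.

Each partial product $\phi_k=L_1\cdots L_k$ is an isometry composed with at most two shears. It is therefore $4$-bi-Lipschitz, whatever $k$ is. Express Lemma 6 for $L_{k+1}$ in the Euclidean norm and apply $\phi_k$. This gives a transition from $\phi_kG$ to $\phi_{k+1}G$ of width $68\sqrt n$, with the stated regularity. Lemma 2 completes the proof. ∎

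### 3.4. Fusion of any number of complexes

*Proof of Theorem 1.* Put

$$
\varepsilon=\min\Bigl(\frac14,\frac\rho{12\sqrt n}\Bigr),\qquad
\mu=\min\Bigl(\frac\varepsilon{10},\frac\rho{2448\,n^{3/2}}\Bigr).
$$

Let $d_i=d(\cdot,\mathcal U(S_i))$ and $D_i=\{d_i\le\rho r_i/3\}$. Then $d(D_i,D_j)\ge\rho\max(r_i,r_j)/3$ for $i\ne j$. The family $(D_i)$ is locally finite. Indeed, if infinitely many $D_i$ met a ball, this inequality would bound their steps, and infinitely many supports would meet a larger ball.

**Around each complex.** Let $0<h_i\le\mu r_i$, to be chosen below. After a similarity, Lemma 4 gives a tiling that contains $S_i$ and equals a grid $G_i$ of step $h_i$ on $\{d_i\ge\rho r_i/6\}$. After a dilation, Lemma 7 gives a tiling equal to $G_i$ on $\{d_i\le\rho r_i/6\}$ and to $h_iG$ on $\{d_i\ge\rho r_i/3\}$.

Gluing them gives a tiling $Z_i\supset S_i$ equal to $h_iG$ on $\partial D_i$. For the Euclidean norm, each of its cells is

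$$
(\varepsilon r_i/6,\ \sqrt n\,r_i)\text{-regular}\qquad\text{or}\qquad(ch_i,\ C\sqrt n\,h_i)\text{-regular}. \tag{5}
$$

In particular $\mathcal R(Z_i)\ge c\varepsilon/\sqrt n$.

It now suffices to find a tiling $B$ with $\mathcal R(B)\ge c/\sqrt n$ that equals $h_iG$ on each $D_i$. By Lemma 1, we can then replace $B$ by $Z_i$ on each $D_i$.

**Steps bounded below.** If $r_i\ge r_->0$ for all $i$, take $h_i=\mu r_-$ and $B=\mu r_-G$. The additional bounds in the theorem follow from (5).

**Arbitrary steps.** Put $\lambda_k=40^{-k}$, and choose integers $k(i)\ge0$ with $h_i=\lambda_{k(i)}\le\mu r_i$. For $k\ge0$ set

$$
E_k=\bigcup_{k(i)>k}D_i,\qquad A_k=\{d(\cdot,E_k)\ge3\sqrt n\,\lambda_k\},\qquad N_k=\{d(\cdot,E_k)\le\sqrt n\,\lambda_k\}.
$$

The sets $A_k$ increase and eventually contain any given bounded set. The set $N_k$ contains $E_k$ and $\partial A_{k+1}$, and is at distance at least $2\sqrt n\,\lambda_k$ from $A_k$.

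Apply Lemma 4, with parameters $1/4$ and $1/40$ and dilated by $\lambda_k$, to the cubes of $\lambda_kG$ that meet $A_k$. We obtain a tiling $B_k$ equal to $\lambda_kG$ on $A_k$ and to $\lambda_{k+1}G$ on $N_k$, with $\mathcal R(B_k)\ge c/\sqrt n$. If $A_k$ is empty, take $B_k=\lambda_{k+1}G$.

Since $B_k=B_{k+1}$ on $\partial A_{k+1}$, successive gluings give a tiling $B$ equal to $G$ on $A_0$ and to $B_k$ on $A_{k+1}\setminus A_k$.

Let $k=k(i)$. Then $D_i\subset A_k$, because $\rho r_i/3\ge3\sqrt n\,h_i$. If $k\ge1$, then also $D_i\subset E_{k-1}\subset N_{k-1}$. Hence $B=\lambda_kG=h_iG$ on $D_i$, as required. ∎

*Proof of the Corollary.* Let $\widetilde S_i$ be the dyadic complex with the same boundary faces as $S_i$. The two have the same support, since a generic point belongs to either support exactly when a generic ray from it crosses an odd number of these faces. They also agree on the boundary of that support. Apply Theorem 1 to $\widetilde S_1,\widetilde S_2$, and then replace $\widetilde S_i$ by $S_i$ using Lemma 1.

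Since $\partial O\subset\mathcal U(S_1)$, a cell not in $S_1$ has its relative interior either in $O$ or outside $K$. The cells contained in $K$ therefore form a complex $S'$ with support $K$.

Finally, $S$ contains a unit $(n-1)$-cube. So $\overline{\mathcal R}(S)\ge\frac12\sqrt{n-1}$, $\underline{\mathcal R}(S)\le\frac12$ and $\mathcal R(S)\le(n-1)^{-1/2}$. The three estimates follow from those of Theorem 1. ∎

## 4. Proof of optimality

We shall prescribe a large face $F$ and confine the cells around it, in the directions normal to $F$, by a slightly tilted grid. A volume estimate then shows that one of these cells is thin.

### 4.1. Two facts from convex geometry

**Lemma 8 (Volume).** *Let $\Pi$ be a $k$-dimensional cell with a vertex $o$. If every face of positive dimension containing $o$ has inradius at least $r$, then $\operatorname{vol}_k(\Pi)\ge r^k$.*

*Proof.* We use induction on $k$, the case $k=1$ being clear. At least $k$ faces of dimension $k-1$ contain $o$, and each has volume at least $r^{k-1}$. The pyramids over them with apex at the centre of an inscribed ball have disjoint interiors and heights at least $r$. Each has volume at least $r^k/k$. ∎

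**Kashin's theorem [Kas77].** *There is an absolute constant $\kappa\in(0,1]$ such that, for every $p$, some subspace of $\mathbb R^p$ of dimension $\lfloor p/2\rfloor$ satisfies $\|y\|_1\ge\kappa\sqrt p\,|y|$ for all its vectors $y$.*

We also use that an $\ell^1$-ball of radius $s$ in $\mathbb R^m$ has volume $(2s)^m/m!\le(2es/m)^m$.

### 4.2. The examples

Each example is determined by a finite complex $S_2$ and a unit grid $G_1$. Let $O$ be the complement of the union of the $n$-cubes of $G_1$ at distance more than $\rho$ from $\mathcal U(S_2)$. It is bounded and open. Let $K$ be a large cube, made of cubes of $G_1$, whose interior contains $\overline O$. Let $S_1$ consist of the $n$-cubes of $G_1$ in $K$ at distance more than $\rho$ from $\mathcal U(S_2)$, and their faces. Then (2) holds.

Let $S'$ be as in Theorem 2. A cell of $S'$ that meets $O$ has its relative interior in $O$, because $\partial O\subset\mathcal U(S_1)$. Since $S_1$ contains an $n$-cube, we always have $\mathcal R(S')\le n^{-1/2}$ and $\underline{\mathcal R}(S')\le\frac12$.

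Put $m=\lfloor\kappa^2n/625\rfloor$. Two cases are elementary.

* If $m\le1$, then $n$ is bounded by an absolute constant. Let $S_2$ consist of the faces of $[0,1]^n$, and take $G_1=G+(2\rho,0,\dots,0)$. The $n$-cell on the other side of the face $x_1=1$ lies in the slab $1\le x_1\le1+2\rho$. Its inradius is at most $\rho$ and its rotundity at most $2\rho$, which suffices. These two bounds hold for all $n$ and $\rho$.
* If $m\ge2$ and $\rho\ge\sqrt m/2$, then $\rho\ge c\sqrt n$, and any example will do.

From now on, $m\ge2$ and $\rho<\sqrt m/2$. Put $p=n-m$. Write points as $(x,y)\in\mathbb R^m\times\mathbb R^p$, and let $\pi(x,y)=x$. Let $Q_0=[-\frac12,\frac12]^p$ and $F=\{0\}\times Q_0$. Denote by $x^+$ and $x^-$ the coordinatewise positive and negative parts of $x$. We treat two choices together.

* **Case I, for any $\rho$.** $S_2$ consists of the faces of $F$. Put $f(x)=|x|$.
* **Case II, for $\rho\ge2^{-n}$.** $S_2$ consists of the faces of the two cubes $[0,1]^m\times Q_0$ and $[-1,0]^m\times Q_0$. Put $f(x)=\min(|x^+|,|x^-|)$.

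In both cases, the distance from $(x,y)$ to $\mathcal U(S_2)$ is at least $f(x)$.

Choose orthonormal vectors $b_1,\dots,b_m$ in Kashin's subspace of $\mathbb R^p$, and put $W(y)=(\langle y,b_j\rangle)_{j\le m}$. The support function of $W(Q_0)$ at $w$ is $\frac12\|\sum_jw_jb_j\|_1$. Hence

$$
W(Q_0)\supset\bigl\{w\in\mathbb R^m:|w|\le\tfrac\kappa2\sqrt p\bigr\}. \tag{6}
$$

Let $\eta=\rho/\sqrt m=\sin\theta$, with $0<\theta<\pi/2$. The linear forms

$$
\xi_j=x_j\cos\theta-W_j(y)\sin\theta,\qquad\zeta_j=x_j\sin\theta+W_j(y)\cos\theta\qquad(1\le j\le m)
$$

are orthonormal. Complete them to an orthonormal coordinate system, and let $G_1$ be its integer grid.

Every point of $O$ is within $\rho+\sqrt n$ of $\mathcal U(S_2)$, so it has norm at most $2\sqrt n$.

### 4.3. Confinement

**Lemma 9 (Confinement).** *Put $\lambda=30\rho/\kappa$. For every cell $\sigma\in S'$ containing $F$, we have $f\le\lambda$ on $\pi(\sigma)$.*

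*Proof.* We first prove the following claim: if $f(x)\ge3\rho$, there is $w$ with $|w|\le5\sqrt m$ such that $(x,y)\notin O$ whenever $W(y)=w$.

Shrink $x$ to a vector $x'$, with each $x'_j$ between $0$ and $x_j$, such that $|x'|=3\rho$ in Case I and $|x'^+|=|x'^-|=3\rho$ in Case II. Put $w=x'\cot\theta$. Then $|w|\le5\rho/\eta=5\sqrt m$. If $W(y)=w$ and $x_j\ge0$, then at the point $(x,y)$ we have

$$
\xi_j=(x_j-x'_j)\cos\theta\ge0,\qquad\zeta_j\ge x'_j/\eta\ge\lfloor x'_j/\eta\rfloor.
$$

If $x_j<0$, then similarly $\xi_j\le0$ and $\zeta_j\le-\lfloor|x'_j|/\eta\rfloor$.

The outer bounds in these inequalities are integers. So they hold throughout some $n$-cube $Q$ of $G_1$ containing $(x,y)$. At any point $(\bar x,\bar y)$ of $Q$ we have $\bar x_j=\xi_j\cos\theta+\zeta_j\sin\theta$. Hence $\bar x_j^\pm\ge x_j'^\pm-\eta$ and $|\bar x_j|\ge|x'_j|-\eta$ for all $j$. It follows that

$$
f(\bar x)\ge3\rho-\eta\sqrt m=2\rho.
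$$

Thus $Q$ is at distance more than $\rho$ from $\mathcal U(S_2)$, which proves the claim.

Now let $(x,y)\in\mathring\sigma$ and $s=\kappa/10$. For every $y_0\in Q_0$, the point $(sx,\ sy+(1-s)y_0)$ lies in $\mathring\sigma\subset O$. By (6), as $y_0$ varies, $W(sy+(1-s)y_0)$ covers the ball about the origin of radius

$$
(1-s)\tfrac\kappa2\sqrt p-2s\sqrt n\ \ge\ \tfrac\kappa5\sqrt n\ \ge\ 5\sqrt m.
$$

Here we used $|y|\le2\sqrt n$ and $\sqrt p\ge0.99\sqrt n$. The claim forces $f(sx)<3\rho$, that is, $f(x)<\lambda$. The lemma follows by continuity. ∎

### 4.4. End of the proof of Theorem 2

Let $r$ be the smallest inradius of a cell of $S'$ containing $F$. All such cells have circumradius at least $\sqrt p/2$. So $\underline{\mathcal R}(S')\le r$ and $\mathcal R(S')\le2r/\sqrt p$. Since $m$ and $p$ are comparable to $n$, it remains to prove

$$
r\le C\lambda/\sqrt m. \tag{7}
$$

Let $\sigma\supset F$ be a cell. Its affine hull contains $\{0\}\times\mathbb R^p$. Hence $\pi(\sigma)$ has dimension $\dim\sigma-p$, and $\pi$ maps relative balls of $\sigma$ onto relative balls of the same radius. A linear form exposing $F$ in $\sigma$ factors through $\pi$, so $0$ is a vertex of $\pi(\sigma)$. Every face of $\pi(\sigma)$ containing $0$ is the projection of a face of $\sigma$ containing $F$. Lemma 8 therefore gives

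$$
\operatorname{vol}_k(\pi(\sigma))\ge r^k\qquad\text{when }k=\dim\sigma-p\ge1. \tag{8}
$$

**Case I.** Take an $n$-cell $\sigma\supset F$. By Lemma 9, $\pi(\sigma)$ lies in the $\ell^1$-ball of radius $\lambda\sqrt m$. So (8) gives $r\le2e\lambda/\sqrt m$.

**Case II.** Put $\ell(x)=\sum_jx_j$ and $\Lambda=2\lambda\sqrt m$. If $\ell(x)=0$, then $\|x\|_1=2\|x^+\|_1=2\|x^-\|_1$. By Lemma 9, for every cell $\sigma\supset F$,

$$
x\in\pi(\sigma),\quad\ell(x)=0\quad\Longrightarrow\quad\|x\|_1\le\Lambda. \tag{9}
$$

Call an $n$-cell $\sigma\supset F$ *positive* if $\max_{\pi(\sigma)}\ell\ge\max_{\pi(\sigma)}(-\ell)$, and *negative* otherwise. One cube of $S_2$ is positive and the other is negative. A small ball about the centre of $F$ meets only cells containing $F$, and it stays connected when the cells of dimension at most $n-2$ are removed. So some $(n-1)$-cell $\omega\supset F$ is a face of both a positive cell and a negative cell.

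Let $\Pi=\pi(\omega)$, and let $a\in\Pi$ maximize $|\ell|$. We claim that $\Pi$ lies within $\ell^1$-distance $4\Lambda$ of the segment $[-a,a]$.

If $\ell(a)=0$, this follows from (9). Otherwise, let $\sigma$ be the negative cell adjacent to $\omega$ if $\ell(a)>0$, and the positive one if $\ell(a)<0$. Then $\pi(\sigma)$ contains $\Pi$ and a point $a'$ with $\ell(a')=-\ell(a)$. For $x\in\Pi$, write $\ell(x)=s\,\ell(a)$ with $|s|\le1$. The points

$$
q_1=\tfrac12x+\tfrac{1-s}4a+\tfrac{1+s}4a',\qquad q_2=\tfrac12(a+a')
$$

belong to $\pi(\sigma)$, and $\ell$ vanishes at both. Since $x-sa=2q_1-(1+s)q_2$, the claim follows from (9).

Consider a right prism of height $\lambda$ over $\Pi$ in $\mathbb R^m$. By (8), its volume is at least $\lambda r^{m-1}$. It lies within $\ell^1$-distance $5\Lambda$ of $[-a,a]$, and $\|a\|_1\le2\sqrt{mn}$. So it is covered by at most

$$
1+\|a\|_1/\Lambda\ \le\ 1+\sqrt n/\lambda\ \le\ 4^n
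$$

$\ell^1$-balls of radius $6\Lambda$. This is the only place where we use $\rho\ge2^{-n}$. Therefore

$$
\lambda r^{m-1}\le4^n\Bigl(\frac{24e\lambda}{\sqrt m}\Bigr)^m.
$$

Since $n\le C(m-1)$, this gives (7). Theorem 2 is proved. ∎
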